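\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}
\newcommand{\St}{\widetilde S}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\Ex}{\mathbf E}

\title{Weighted normed symbol spaces and $C_p$ classes:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the order functions $m$ for which all Weyl operators with symbols in Sj\"ostrand's space $\St(m)$ belong to the Schatten--von Neumann class $C_p$, $0<p\le\infty$. The criterion is explicit when $p<2$, when $p$ is an even integer and when $p=\infty$. For every other $p$, the singular values and the mixed Lebesgue norms of the majorant kernel do not decide the question. We bound from below the loss of summability in passing from that kernel to the operators, and the bound is optimal for $8/3\le p\le4$ and for $2k-1\le p\le 2k$, $k\ge2$. The same examples give the exact growth in the Hardy--Littlewood majorant problem for odd $p\ge 3$.
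\medskip

\centerline{\bf R\'esum\'e}
\smallskip
On caract\'erise les fonctions d'ordre $m$ telles que tout op\'erateur \`a symbole dans $\St(m)$ soit de classe $C_p$, et on \'etudie la perte de sommabilit\'e par rapport au noyau majorant.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the relation between an order function $m$ on $E\times E^*$, $E=T^*\R^n$, and the singular values of the Weyl operators $a^w$ with $a\in\St(m)$. The spaces $\St(m)$ were introduced by J.~Sj\"ostrand \cite{Sj2} as an extension of the algebra in \cite{Sj1}. They are weighted modulation spaces, and $a\in\St(m)$ means that the kernel of $a^w$ between coherent states is bounded by a constant times
\begin{equation}\label{M}
M(x,y)=m\Big(\frac{x+y}2,J^{-1}(y-x)\Big),\qquad x,y\in E,
\end{equation}
where $J:E^*\to E$ is the Hamilton map. We want to know when
\begin{equation}\label{P}
a^w\in C_p(L^2(\R^n))\quad\hbox{for every }a\in\St(m).
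\end{equation}
Here $C_\infty$ denotes the space of bounded operators.

Three sufficient conditions are proved in \cite{Sj2}. By Theorem 3.1 there, \eqref{P} holds for $p=\infty$ if $M$ is the kernel of a bounded operator on $L^2(E)$, a conclusion credited to J.M.~Bony. By Theorem 4.2, symbols can be composed when their majorant kernels can. By Theorem 6.2, \eqref{P} holds for a given $p\in[1,\infty]$ if the matrices dominated by $M$ on a lattice form a bounded subset of $C_p$. This last hypothesis is verified there when $\int\|m(\cdot,x^*)\|_{L^p}dx^*<\infty$.

Sharp results are known within particular scales of symbol spaces. For the usual modulation spaces see K.~Gr\"ochenig and C.~Heil \cite{GrHe}, and J.~Toft \cite{To}, who also treats $p<1$. For H\"ormander classes see E.~Buzano and Toft \cite{BuTo}. For $1\le p\le2$, S.~Bishop \cite{Bi} found a sufficient condition that is sharp among mixed modulation spaces; in the present setting it says that $M$ is in $L^p$ in one variable with values in $L^2$ in the other. Here we allow an arbitrary order function.

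On the side of matrices, the non-commutative Khintchine inequalities of F.~Lust-Piquard \cite{LP} and G.~Pisier \cite{Pi} describe when a matrix with random signs belongs to $C_p$. It is also known that membership in $C_p$, $p<\infty$, is inherited under entrywise domination only when $p$ is an even integer; see V.~Peller \cite{Pe}, B.~Simon \cite{Si}, and F.~Cobos and T.~K\"uhn \cite{CoKu}. We have not found the size of that failure for $p>2$ in the literature.

In Section \ref{sy} we pass from symbols to matrices and back, with standard tools of Gabor analysis. In Section \ref{l2} we deduce that all three conditions of \cite{Sj2} are necessary, and that the matrix condition is equivalent to \eqref{P} in the whole range $0<p\le\infty$. For $p$ even or infinite, it says that $M$ is the kernel of an operator in $C_p(L^2(E))$.

In Section \ref{small} we make the criterion explicit for $0<p<2$. Put
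\begin{equation}\label{tau}
\tau(v)^2=\inf\Big\{\iint_{(E\setminus\Omega)^2}M(x,y)^2dxdy;\ \Omega\subset E,\ {\rm vol}\,\Omega\le v\Big\}.
\end{equation}
Then \eqref{P} holds if and only if
$$\int_0^\infty\big(\tau(v)^2/v\big)^{p/2}dv<\infty .$$
The function $\tau$ also gives, up to constants, the best bound for each tail of the sequence of singular values.

In Section \ref{large} we turn to the remaining exponents, $2k<p<2k+2$ with $k\ge1$. We have no closed formula there, and Theorem \ref{nocrit} excludes the natural candidates: two weights may have comparable singular values and mixed norms although only one of them satisfies \eqref{P}. We then ask which class $C_q$ contains the operators when $M\in C_p$. Theorem \ref{loss} shows that one cannot go below
\begin{equation}\label{qp}
q(p)=\min(2p-2k,\,2k+2),
\end{equation}
and that $q(p)$ is the exact answer when $8/3\le p\le4$ or $2k+1\le p\le2k+2$. For instance, $M\in C_3$ gives operators in $C_4$ and nothing better. Whether $q(p)$ is the exact answer for the other $p$ is left open.

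In Section \ref{ge} we treat the spaces $\St(m,B)$ of \cite{Sj2}, and we apply our examples to trigonometric polynomials. For odd $p\ge3$, the constant in the Hardy--Littlewood majorant problem in degree $N$ is of the order $N^{1/(2p^2)}$. In particular, the upper bound $N^{1/18}$ of B.~Green and I.~Ruzsa \cite{GrRu} for $p=3$ is attained. Lower bounds by a small power of $N$ are due to them and to G.~Mockenhaupt and W.~Schlag \cite{MoSc}.

\section{Symbol spaces and matrices}\label{sy}

We identify $E$ with $\R^{2n}$, and we put $\Gamma={\bf Z}^{2n}$ and $Q_\alpha=\alpha+[0,1[^{2n}$ for $\alpha\in\Gamma$. Order functions are taken to be measurable. Under \eqref{M} they correspond to the positive functions $M$ on $E\times E$ such that, for some $C_0,N_0$,
\begin{equation}\label{order}
M(x,y)\le C_0\langle x-x'\rangle^{N_0}\langle y-y'\rangle^{N_0}M(x',y').
\end{equation}
The integral operator on $L^2(E)$ with kernel $M$ is also denoted by $M$, and $M_\Gamma$ is the matrix $(M(\alpha,\beta))_{\alpha,\beta\in\Gamma}$. We write $f\asymp g$ when $f/C\le g\le Cf$. Constants may depend on $n$, $C_0$, $N_0$ and on the exponents.

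For $x=(x_1,x_2)\in\R^n\times\R^n$, let $e_x(s)=\pi^{-n/4}e^{is\cdot x_2-|s-x_1|^2/2}$, so that $|(e_x|e_y)|=e^{-|x-y|^2/4}$. For $a\in{\cal S}'(E)$, put
$$K_a(x,y)=(a^we_y|e_x),\qquad \|a\|_m=\sup_{x,y}|K_a(x,y)|/M(x,y).$$
Up to a factor of constant modulus, $K_a$ is the effective kernel of \cite{Sj2} for the standard Bargmann transform. It is shown in \cite[Section 5]{Sj2} that the Banach space $\St(m)$ consists of the $a$ with $\|a\|_m<\infty$, and that $\|\cdot\|_m$ is an equivalent norm. This may be taken as the definition.

The singular values of an operator $T$ are $s_1(T)\ge s_2(T)\ge\dots$, and $\|T\|_p\in[0,\infty]$ is its $C_p$ (quasi-)norm. For matrices and kernels, \emph{absolute values, their powers, and the sign $\le$ are understood entrywise}. If $W\ge0$ is a matrix, put
$$N_p(W)=\sup\{\|b\|_p;\ |b|\le W\}.$$
It suffices to take finitely supported $b$, since $\|b\|_p$ is the supremum of the norms of its finite sections. The hypothesis of \cite[Theorem 6.2]{Sj2} is $N_p(M_\Gamma)<\infty$.

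The first lemma is the usual almost diagonalization in a Gabor frame; compare Gr\"ochenig \cite{Gr}.

\begin{lemma}\label{down}
There is an isometry $G:L^2(\R^n)\to\ell^2(\Gamma)$ such that for every $a\in\St(m)$ we have $a^w=G^*bG$ on ${\cal S}(\R^n)$, where $|b|\le C\|a\|_mM_\Gamma$.
\end{lemma}

\begin{proof}
Choose $g\in C_0^\infty(]-\pi,\pi[^n)$ with $\sum_{j\in{\bf Z}^n}|g(s-j)|^2=(2\pi)^{-n}$, and let $g_\alpha(s)=e^{is\cdot\alpha_2}g(s-\alpha_1)$. By Parseval's formula for Fourier series, $Gu=((u|g_\alpha))_{\alpha\in\Gamma}$ is isometric. For $u\in{\cal S}$, the expansions
$$u=\sum(u|g_\alpha)g_\alpha=(2\pi)^{-n}\int(u|e_x)e_xdx$$
converge in ${\cal S}$. The first gives $a^w=G^*bG$ with $b_{\alpha\beta}=(a^wg_\beta|g_\alpha)$. Since $|(g_\alpha|e_x)|={\cal O}_N(\langle x-\alpha\rangle^{-N})$, the second gives
$$|b_{\alpha\beta}|\le{\cal O}_N(1)\|a\|_m\iint\langle x-\alpha\rangle^{-N}\langle y-\beta\rangle^{-N}M(x,y)dxdy .$$
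Take $N>N_0+2n$ and use \eqref{order}.
\end{proof}

\begin{lemma}\label{up}
There are an integer $D$ and bounded operators $R_\nu,R_\nu'$, $1\le\nu\le D$, such that every finitely supported matrix with $|b|\le M_\Gamma$ can be written
$$b=\sum_{\nu=1}^DR_\nu a_\nu^wR'_\nu,\qquad a_\nu\in{\cal S}(E),\quad\|a_\nu\|_m\le C.$$
\end{lemma}

\begin{proof}
Choose an integer $L$ with $\sum_{0\ne\gamma\in L\Gamma}e^{-|\gamma|^2/4}\le1/2$. For a coset $\Lambda$ of $L\Gamma$ in $\Gamma$, define $S_\Lambda:\ell^2(\Lambda)\to L^2(\R^n)$ by $S_\Lambda\delta_\alpha=e_\alpha$. By Schur's test, $\|S_\Lambda^*S_\Lambda-1\|\le1/2$, so $S_\Lambda$ has a bounded left inverse $R_\Lambda$.

Split $b$ into the $D=L^{4n}$ blocks $b_\nu$, where $\nu=(\Lambda,\Lambda')$ runs through the pairs of cosets. Put $a_\nu^w=S_\Lambda b_\nu S_{\Lambda'}^*$. Then $b_\nu=R_\Lambda a_\nu^wR_{\Lambda'}^*$, and by \eqref{order},
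\[|K_{a_\nu}(x,y)|\le\sum_{\alpha,\beta\in\Gamma}M(\alpha,\beta)e^{-|x-\alpha|^2/4-|y-\beta|^2/4}\le CM(x,y).\qedhere\]
\end{proof}

\section{$L^2$-boundedness, even exponents and composition}\label{l2}

Let $0<p\le\infty$. The two lemmas give
\begin{equation}\label{transfer}
\sup_{\|a\|_m\le1}\|a^w\|_p\asymp N_p(M_\Gamma).
\end{equation}
Convergence of $a$ in $\St(m)$ and convergence of $a^w$ in $C_p$ both imply pointwise convergence of $K_a$. By the closed graph theorem, which is valid for quasi-Banach spaces, \eqref{P} therefore holds precisely when the left hand side of \eqref{transfer} is finite.

When $p=2k$ or $p=\infty$, we have for matrices and for integral kernels
\begin{equation}\label{even}
|K|\le K'\ \Longrightarrow\ \|K\|_p\le\|K'\|_p.
\end{equation}
Indeed, $\|K\|_{2k}^k$ is the Hilbert--Schmidt norm of the product $KK^*K\cdots$ with $k$ factors, and the case $p=\infty$ is clear. Now $M$ is pointwise comparable to the kernel equal to $M(\alpha,\beta)$ on $Q_\alpha\times Q_\beta$, and that kernel has the same $C_p$ norm as $M_\Gamma$. Hence $N_p(M_\Gamma)=\|M_\Gamma\|_p\asymp\|M\|_p$ for these $p$. We have proved:

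\begin{theo}\label{iff}
Let $m$ be an order function and $0<p\le\infty$. Then \eqref{P} holds if and only if $N_p(M_\Gamma)<\infty$. If $p$ is an even integer or $p=\infty$, this is equivalent to $M\in C_p(L^2(E))$.
\end{theo}

The weight obtained for the composition in \cite{Sj2} is likewise the smallest possible.

\begin{theo}\label{comp}
Let $m_1,m_2,m$ be order functions, with kernels $M_1,M_2,M$. An estimate
$$\|a_1\#a_2\|_m\le C\|a_1\|_{m_1}\|a_2\|_{m_2},\qquad a_1,a_2\in{\cal S}(E),$$
holds if and only if $\int M_1(x,z)M_2(z,y)dz\le C'M(x,y)$ for some $C'$ and all $x,y$.
\end{theo}

\begin{proof}
The sufficiency is \cite[Theorem 4.2]{Sj2}. For the necessity, fix $x,y$ and a finite set $I\subset\Gamma$. With signs $\epsilon_\gamma=\pm1$, put
$$u=\sum_{\gamma\in I}\epsilon_\gamma M_1(x,\gamma)e_\gamma,\qquad v=\sum_{\gamma\in I}\epsilon_\gamma M_2(\gamma,y)e_\gamma,$$
and let $a_1^w=(\cdot|u)e_x$, $a_2^w=(\cdot|e_y)v$. As in Lemma \ref{up}, $\|a_j\|_{m_j}\le C$ uniformly in $x,y,I$ and the signs. Since $K_{a_1\#a_2}(x,y)=(v|u)$, we get $|(v|u)|\le CM(x,y)$. The average of $(v|u)$ over all signs is $\sum_{\gamma\in I}M_1(x,\gamma)M_2(\gamma,y)$. Let $I$ increase to $\Gamma$, and compare the sum with the integral by \eqref{order}.
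\end{proof}

\section{$C_p$ classes for $p<2$}\label{small}

For $k=0,1,\dots$ let $\sigma_k(T)=(\sum_{j>k}s_j(T)^2)^{1/2}$. This is the Hilbert--Schmidt distance from $T$ to the operators of rank at most $k$, so
\begin{equation}\label{subadd}
\sigma_{k+l}(T+T')\le\sigma_k(T)+\sigma_l(T').
\end{equation}
We use the classical equivalence
\begin{equation}\label{hardy}
\|T\|_p^p\asymp\sum_{k\ge0}(k+1)^{-p/2}\sigma_k(T)^p,\qquad0<p<2.
\end{equation}
One direction follows from $(k+1)s_{2k+1}^2\le\sigma_k^2$. For the other, when $2^i\le k+1<2^{i+1}$ we have $\sigma_k^p\le\sum_{l\ge i}2^{lp/2}s_{2^l}^p$. Summing first over $i$, we bound the series by $C\sum_l2^ls_{2^l}^p\le C'\|T\|_p^p$.

For a matrix $W\ge0$, put
$$\tau_k(W)^2=\inf\Big\{\sum_{\alpha\notin I,\ \beta\notin I'}W_{\alpha\beta}^2;\ \#I+\#I'\le k\Big\}.$$
A matrix supported in the union of $\#I$ rows and $\#I'$ columns has rank at most $\#I+\#I'$. Thus
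\begin{equation}\label{easy}
|b|\le W\ \Longrightarrow\ \sigma_k(b)\le\tau_k(W).
\end{equation}
Random phases nearly attain this bound.

\begin{prop}\label{flow}
Let $W\ge0$ be a finite matrix and let $W^z=(z_{\alpha\beta}W_{\alpha\beta})$, where the $z_{\alpha\beta}$ are independent and uniformly distributed on the unit circle. For each $k\ge0$, we have $\sigma_k(W^z)\ge\tau_{32k}(W)/\sqrt2$ with probability at least $1/4$.
\end{prop}

\begin{proof}
The case $k=0$ is clear. Let $k\ge1$, $l=32k$ and $h=\tau_l(W)^2/l$. We may assume $h>0$.

Form a network as follows. A source is joined to every row, and every column to a sink, by edges of capacity $h$. Row $\alpha$ is joined to column $\beta$ by an edge of capacity $W_{\alpha\beta}^2$. The capacities of the cuts are the numbers
$$h(\#I+\#I')+\sum_{\alpha\notin I,\ \beta\notin I'}W_{\alpha\beta}^2 .$$
Each is at least $hl$: use the first term if $\#I+\#I'>l$, and the second otherwise. By the max-flow min-cut theorem there is a matrix $0\le U\le W$ with
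$$\sum_{\alpha,\beta}U_{\alpha\beta}^2=hl,\qquad\sum_\beta U_{\alpha\beta}^2\le h,\qquad\sum_\alpha U_{\alpha\beta}^2\le h.$$
Expanding the trace gives
$$\Ex\|U^z\|_4^4\le\sum_\alpha\Big(\sum_\beta U_{\alpha\beta}^2\Big)^2+\sum_\beta\Big(\sum_\alpha U_{\alpha\beta}^2\Big)^2\le2h^2l .$$
So with probability at least $1/2$ we have $\|U^z\|_4^4\le4h^2l$. On that event,
$$\sum_{j\le2k}s_j(U^z)^2\le(8kh^2l)^{1/2}=hl/2,$$
and hence $\sigma_{2k}(U^z)^2\ge hl/2=\tau_l(W)^2/2$.

Write $U_{\alpha\beta}=W_{\alpha\beta}\cos\phi_{\alpha\beta}$ and $z^\pm_{\alpha\beta}=z_{\alpha\beta}e^{\pm i\phi_{\alpha\beta}}$. Then $U^z=(W^{z^+}+W^{z^-})/2$. By \eqref{subadd}, on the above event one of the two numbers $\sigma_k(W^{z^\pm})$ is at least $\tau_l(W)/\sqrt2$. Both $z^+$ and $z^-$ have the distribution of $z$, and the proposition follows.
\end{proof}

The discrete quantities are related to \eqref{tau} by
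\begin{equation}\label{vol}
C^{-1}\tau(k)\le\tau_k(M_\Gamma)\le C\tau((k+1)/5),\qquad k\ge0.
\end{equation}
For the first inequality, take $\Omega=\bigcup_{\alpha\in I\cup I'}Q_\alpha$. For the second, let ${\rm vol}\,\Omega\le(k+1)/5$, and let $I=I'$ be the set of $\alpha$ with ${\rm vol}(\Omega\cap Q_\alpha)\ge1/2$. Then $2\#I<k+1$, and for $\alpha,\beta\notin I$ at least a quarter of $Q_\alpha\times Q_\beta$ lies in $(E\setminus\Omega)^2$.

\begin{theo}\label{explicit}
Let $m$ be an order function. For $0<p<2$,
\begin{equation}\label{formula}
\sup_{\|a\|_m\le1}\|a^w\|_p^p\asymp\int_0^\infty\big(\tau(v)^2/v\big)^{p/2}dv,
\end{equation}
and \eqref{P} holds if and only if the integral is finite. If $M\in L^2(E\times E)$, then for all $k\ge0$,
\begin{equation}\label{tails}
C^{-1}\tau(Ck)\le\sup_{\|a\|_m\le1}\Big(\sum_{j>k}s_j(a^w)^2\Big)^{1/2}\le C\tau(k/5).
\end{equation}
\end{theo}

\begin{proof}
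Put $\Sigma=\sum_{k\ge0}(k+1)^{-p/2}\tau_k(M_\Gamma)^p$. By \eqref{vol} and the monotonicity of $\tau$, this is comparable to the integral in \eqref{formula}. In view of \eqref{transfer}, we have to show that $N_p(M_\Gamma)^p\asymp\Sigma$. Both sides are infinite if $M\notin L^2$, so assume $M\in L^2$.

The upper bound follows from \eqref{hardy} and \eqref{easy}. If $W$ is a finite section of $M_\Gamma$, then \eqref{hardy} and Proposition \ref{flow} give
$$N_p(M_\Gamma)^p\ge\Ex\|W^z\|_p^p\ge C^{-1}\sum_{k\ge0}(k+1)^{-p/2}\tau_{32k}(W)^p.$$
As the section grows, $\tau_k(W)$ increases to $\tau_k(M_\Gamma)$, since $\tau_k(M_\Gamma)^2\le\tau_k(W)^2+\|M_\Gamma-W\|_2^2$. Also $\tau_k$ decreases with $k$, so the limit of the last sum is at least $\Sigma/32$. This proves \eqref{formula}.

The upper bound in \eqref{tails} follows from Lemma \ref{down}, \eqref{easy} and \eqref{vol}. For the lower bound, Proposition \ref{flow} provides $b=W^z$ with $\sigma_{Dk}(b)\ge\tau_{32Dk}(W)/\sqrt2$. By Lemma \ref{up} and \eqref{subadd}, $\sigma_{Dk}(b)\le C\sum_\nu\sigma_k(a_\nu^w)$ with $\|a_\nu\|_m\le C$. Let the section grow and use \eqref{vol}.
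\end{proof}

In particular, for $\rho>1/2$, the bound $s_k(a^w)\le Ck^{-\rho}\|a\|_m$ holds for all $a$ and $k$ if and only if $\tau(v)={\cal O}(\langle v\rangle^{1/2-\rho})$.

A criterion of another form results from combining Theorem \ref{iff} with the description of randomly signed matrices in \cite{LP,Pi}. It asks for a splitting of $M_\Gamma$ into a matrix in $\ell^p(\ell^2)$ and the transpose of such a matrix. See also \cite{Ca} for Khintchine inequalities in more general ideals. The proof above does not use these results.

\begin{ex}
Let $M(x,y)=\langle x\rangle^{-\mu}\langle y\rangle^{-\mu}$ with $\mu>n$. The best $\Omega$ is a ball, and $\tau(v)\asymp\langle v\rangle^{1-\mu/n}$. So for $0<p<2$, \eqref{P} holds if and only if
$$\mu>n/2+n/p .$$
Each of the conditions $M\in L^p$, $M\in L^p_x(L^2_y)$, $M\in L^p_y(L^2_x)$ requires the stronger inequality $\mu>2n/p$. Notice also that $M$ has rank one. Taking $\mu$ close to $n$, we see that no assumption on the singular values of $M$ can put the operators in a given class $C_q$ with $q<2$.
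\end{ex}

\section{$C_p$ classes for $p>2$}\label{large}

For a compact operator $T$, let $r(\lambda,T)$ be the number of singular values that are $\ge\lambda$. By the mixed norms of a kernel we mean its norms in $L^u_x(L^v_y)$ and $L^u_y(L^v_x)$, $1\le u,v\le\infty$, and similarly for matrices. We first observe that every non-negative matrix can be turned into a weight.

\begin{lemma}\label{realize}
To each non-zero matrix $W\ge0$ that is bounded on $\ell^2({\bf N})$ one can associate a positive function $M=M^W$, increasing with $W$ and satisfying \eqref{order}, such that:
\begin{enumerate}
\item $s_j(M)\asymp s_j(W)$, and the mixed norms of $M$ and $W$ are comparable;
\item $N_p(W)\le N_p(M_\Gamma)$ for all $p$, and $N_p(M_\Gamma)\le CN_p(W)$ for $p\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Index $W$ by $L\Gamma$, where $L$ is a large integer, and extend it by zero to $\Gamma\times\Gamma$. With $\varphi(x)=\langle x\rangle^{-2n-1}$, put
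$$M(x,y)=\sum W_{\alpha\beta}\,\varphi(x-\alpha)\varphi(y-\beta).$$
Peetre's inequality gives \eqref{order}. As an operator, $M=SWS^*$, where $S:\ell^2(L\Gamma)\to L^2(E)$ is given by $S\delta_\alpha=\varphi(\cdot-\alpha)$. The matrix $S^*S$ has a constant positive diagonal, and its entries are ${\cal O}(\langle\alpha-\beta\rangle^{-2n-1})$. For large $L$, the operator $S$ is thus bounded and has a bounded left inverse, so $s_j(M)\asymp s_j(W)$. Finally,
$$W\le M_\Gamma=\sum_{\gamma,\delta\in\Gamma}\varphi(\gamma)\varphi(\delta)\,(W_{\alpha-\gamma,\beta-\delta})_{\alpha,\beta}.$$
The mixed norms, and $N_p$ for $p\ge1$, are monotone, countably subadditive and translation invariant. The mixed norms of $M$ and $M_\Gamma$ are comparable by \eqref{order}. This gives the remaining statements.
\end{proof}

We next construct matrices for which a change of signs creates many large singular values. Fix $k\ge1$ and let $\F$ be a finite field of odd order $t>2k$. Let $\psi$ be a non-trivial additive character of $\F$, and let $\chi$ be the quadratic character, with $\chi(0)=0$. Recall the Gauss sum
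$$\sum_{c\in\F}\chi(c)\psi(cz)=g\,\chi(z),\qquad|g|=t^{1/2}.$$
Let ${\cal P}$ be the additive group of polynomials over $\F$ of degree at most $2k$, and let $H\subset{\cal P}$ be a subgroup. For $c\in\F\setminus\{0\}$ and $x\in\F$, the map $f\mapsto\psi(cf(x))$ is an element $\gamma_{c,x}$ of the dual group $\widehat H$. On $\ell^2(\widehat H)$, put $T_{c,x}u(\gamma)=u(\gamma\gamma_{c,x})$ and
\begin{equation}\label{cone}
W=t^{-2}\sum_{c\ne0,\,x}T_{c,x},\qquad A=t^{-2}\sum_{c\ne0,\,x}\chi(c)T_{c,x}.
\end{equation}
Then $|A|\le W$. The functions $\gamma\mapsto\gamma(f)$, $f\in H$, form an orthogonal basis of eigenvectors for both matrices. The eigenvalues are
$$\widehat W(f)=\frac{\#\{x;\,f(x)=0\}-1}t,\qquad\widehat A(f)=\frac g{t^2}\sum_x\chi(f(x)).$$
A non-zero polynomial has no more zeros than its degree. Hence
\begin{equation}\label{eig}
|\widehat W(0)|\le1,\qquad|\widehat W(f)|\le\frac{2k}t\ \hbox{ if }f\ne0,\qquad|\widehat A(f)|\ge\frac1{2\sqrt t}\ \hbox{ if }f=h^2\ne0.
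\end{equation}
There are $(t^{k+1}-1)/2$ non-zero squares in ${\cal P}$. For $k=1$ and $H={\cal P}$, the $\gamma_{c,x}$ lie on the cone in $\F^3$. Mockenhaupt and T.~Tao \cite{MoTa} used Gauss sums to limit the restriction estimates for that cone, and \eqref{cone} develops their example.

\begin{theo}\label{nocrit}
Let $2<p<\infty$ and assume that $p$ is not an even integer. There are order functions $m_0\le m_1$ such that \eqref{P} holds for $m_0$ and fails for $m_1$, although the kernels $M_0,M_1$ both belong to $C_p$, have comparable mixed norms, and satisfy
$$r(\lambda,M_j)\le C\,r(\lambda/C,M_{1-j}),\qquad\lambda>0,\ j=0,1.$$
\end{theo}

\begin{proof}
Let $2k<p<2k+2$. For large primes $t$, let $W_t$ be the matrix $W$ in \eqref{cone} with $H={\cal P}$. Its size is $d=t^{2k+1}$. The $\gamma_{c,x}$ are distinct, so every row and column has $t(t-1)$ non-zero entries, all equal to $t^{-2}$. By \eqref{eig},
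\begin{equation}\label{bad}
N_p(W_t)\ge C^{-1}t^{(k+1)/p-1/2}.
\end{equation}

We compare $W_t$ with a random matrix, in the spirit of the results on random sets in \cite{MoSc}. Let $\xi$ be a $d\times d$ matrix of independent entries in $\{0,1\}$ with mean $\theta=2t^2/d\le1/2$. Separating real and imaginary parts and using duality, we get
$$N_p(\xi)\le2\sup_B\sum\xi_{ij}|B_{ij}|,$$
where $B$ runs through the real matrices with $\|B\|_{p'}\le1$, $1/p+1/p'=1$. For such $B$ we have $\theta\sum|B_{ij}|\le\theta d\|B\|_2\le2t^2$.

Let $\epsilon_{ij}$ be independent random signs. The contraction principle \cite[Theorem 4.12]{LeTa} gives
$$\Ex\sup_{y\in Y}\Big|\sum\epsilon_{ij}|y_{ij}|\Big|\le2\,\Ex\sup_{y\in Y}\Big|\sum\epsilon_{ij}y_{ij}\Big|$$
for every bounded set $Y$ of real matrices. We symmetrize, and apply this for fixed $\xi$ with $y_{ij}=\xi_{ij}B_{ij}$. The result is
$$\Ex\sup_B\sum(\xi_{ij}-\theta)|B_{ij}|\le4\,\Ex\|(\epsilon_{ij}\xi_{ij})\|_p.$$
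By \cite{LP}, for $2\le p<\infty$ and a fixed matrix $y$, the mean of $\|(\epsilon_{ij}y_{ij})\|_p$ is at most a constant times the sum of the $\ell^p(\ell^2)$ norms of $y$ and its transpose. The row and column sums of $\xi$ are binomial with mean $2t^2$, so their moments of order $p/2$ are ${\cal O}(t^p)$. We conclude that
$$\Ex N_p(\xi)\le C(t^2+d^{1/p}t).$$
For $Z=(\xi_{ij}-\theta)$, expanding the trace gives $\Ex\|Z\|_4^4\le2d^3\theta^2+d^2\theta\le10dt^4$.

By the inequalities of Markov and Chernoff, for large $t$ we can therefore choose $\xi$ with at least $t^2$ ones in every row and column, with $\|Z\|_4^4\le30dt^4$, and such that $V_t=t^{-2}\xi$ satisfies
\begin{equation}\label{good}
N_p(V_t)\le C(1+t^{(2k+1)/p-1}).
\end{equation}
Every mixed norm of $W_t$ is then at most that of $V_t$, and $s_1(V_t)\ge1$.

Moreover $\|Z\|_2^2\ge dt^2/4$, so the singular values of $Z$ that are $\ge t/3$ contribute at least $dt^2/8$ to $\|Z\|_2^2$. By the Cauchy--Schwarz inequality there are at least $d/C$ of them. Since $\xi-Z$ has rank one, $r(1/(3t),V_t)\ge d/C-1$. Together with \eqref{eig}, this gives, with $C$ independent of $t$,
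\begin{equation}\label{count}
r(\lambda,W_t)\le C\,r(\lambda/C,V_t),\qquad\lambda>0.
\end{equation}

Since $2k<p<2k+2$, \eqref{bad} and \eqref{good} show that $N_p(W_t)/N_p(V_t)\to\infty$. Choose primes $t_i$ and numbers $c_i>0$ with $\sum c_iN_p(V_{t_i})<\infty$ and $c_iN_p(W_{t_i})\to\infty$. Put $V=\bigoplus c_iV_{t_i}$ and $W=\bigoplus c_iW_{t_i}$. Then $N_p(V)<\infty$ and $N_p(W)=\infty$. The comparison of mixed norms and the bound \eqref{count} pass to the direct sums; in particular $V,W\in C_p$. Take $M_0=M^{V\oplus0}$ and $M_1=M^{V\oplus W}$, and apply Lemma \ref{realize} and Theorem \ref{iff}.
\end{proof}

It remains to see how much can be deduced from $M\in C_p$. By \eqref{even}, one may always round $p$ up to an even integer. The next inequality does better for $p<3$. Its first step, squaring a Gram matrix, is a device known from work on the threshold rank of graphs; compare \cite{BRS,BHSV}.

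\begin{prop}\label{ineq}
Let $8/3\le p\le3$. If $A,W$ are finite matrices with $|A|\le W$, then
$$\|A\|_{2p-2}\le\|W\|_p.$$
\end{prop}

\begin{proof}
We normalize so that $\|W\|_p\le1$. Let $X,Y$ be the sets of rows and columns. Assume first that a group acts transitively on each of $X$ and $Y$, and that $A(gx,gy)=A(x,y)$ for all its elements $g$. We shall prove that
\begin{equation}\label{weak}
r(\lambda,A)\le\lambda^{2-2p},\qquad\lambda>0.
\end{equation}
Give $X$ and $Y$ the uniform probability measures. After multiplying their entries by $(\#X\,\#Y)^{1/2}$, we may regard $A,W$ as integral kernels, with unchanged singular values.

Let $r=r(\lambda,A)\ge1$, and choose orthonormal singular functions $u_j,v_j$ with $Av_j=s_j(A)u_j$, $1\le j\le r$. Put
$$K(x,y)=\frac1r\sum u_j(x)\overline{v_j(y)},\qquad P(x,x')=\frac1r\sum u_j(x)\overline{u_j(x')},$$
and define $P'$ like $P$, with $v_j$ in place of $u_j$. As $rP$ is a spectral projection of $AA^*$, the kernel $P$ is invariant under the group. Hence $P(x,x)=1$ and $|P|\le1$. The same holds for $P'$.

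We have $\lambda\le\iint A\overline K\le\iint W|K|$ and $\iint W\le\|W\|_\infty\le1$. By the inequalities of Cauchy--Schwarz and H\"older,
$$\lambda^2\le\iint W|K|^2\le\big\||K|^2\big\|_{p'}.$$
Define $F,F'$ on ${\bf C}^{r\times r}$ by $F\delta_{ij}=u_i\overline u_j/r$ and $F'\delta_{ij}=v_i\overline v_j/r$. The operators $FF'^*$, $FF^*$, $F'F'^*$ have the kernels $|K|^2$, $|P|^2$, $|P'|^2$. Therefore
$$\big\||K|^2\big\|_{p'}^2\le\big\||P|^2\big\|_{p'}\big\||P'|^2\big\|_{p'}.$$
Passing to adjoints if necessary, we may assume $\lambda^2\le\||P|^2\|_{p'}$. The operator with kernel $|P|^2$ is positive semi-definite and has trace $1$. Its Hilbert--Schmidt norm is $\kappa^{1/2}$, where $\kappa=\iint|P|^4$. H\"older's inequality for its eigenvalues gives $\||P|^2\|_{p'}\le\kappa^{1/p}$, so
\begin{equation}\label{k1}
\kappa\ge\lambda^{2p}.
\end{equation}

For a bound in the other direction, notice that $AA^*-r\lambda^2P$ is positive semi-definite. By Schur's product theorem, so is the kernel $P(x,x')|P(x,x')|^2$. The trace of the composition of these two operators is non-negative. Since $|AA^*|\le WW^*$, we get
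$$r\lambda^2\kappa\le\iint(WW^*)(x,x')|P(x,x')|^3\le\big\||P|^3\big\|_s,\qquad\frac1s+\frac2p=1,$$
where we used $\|WW^*\|_{p/2}\le1$.

An invariant kernel $R$ on $X\times X$ satisfies $\|R\|_\infty\le\iint|R|$ by Schur's test, and $\|R\|_2^2=\iint|R|^2$. Viewing such kernels as functions on the set of orbits and interpolating, we obtain $\|R\|_s\le(\iint|R|^{p/2})^{2/p}$. We apply this to $R=|P|^3$. Since $3p/2\ge4$ and $|P|\le1$,
\begin{equation}\label{k2}
r\lambda^2\kappa\le\Big(\iint|P|^{3p/2}\Big)^{2/p}\le\kappa^{2/p}.
\end{equation}
By \eqref{k1} and \eqref{k2}, $r\le\lambda^{-2}\kappa^{2/p-1}\le\lambda^{2-2p}$, which is \eqref{weak}.

Now let $A,W$ be arbitrary, say of size $d\times d$, and put $q=2p-2$. The symmetric group on $N$ letters acts on the rows and columns of $A^{\otimes N}$ and leaves this matrix invariant. There are at most $(N+1)^d$ orbits of rows, and as many of columns. So $A^{\otimes N}$ splits into at most $(N+1)^{2d}$ blocks $A'$ of the kind just treated. Each is dominated by a block of $W^{\otimes N}$, whose $C_p$ norm is at most $1$. By \eqref{weak}, $s_j(A')^q\le1/j$, whence $\|A'\|_q^q\le1+N\log d$. It follows that
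$$\|A\|_q^N=\|A^{\otimes N}\|_q\le(N+1)^{2d}(1+N\log d)^{1/q}.$$
Take $N$th roots and let $N\to\infty$.
\end{proof}

\begin{theo}\label{loss}
Let $k\ge1$ and $2k\le p\le2k+2$, and define $q(p)$ by \eqref{qp}.
\begin{enumerate}
\item There is an order function with $M\in C_p(L^2(E))$ such that for every $q<q(p)$, some $a\in\St(m)$ has $a^w\notin C_q$.
\item Assume $8/3\le p\le4$ or $2k+1\le p\le2k+2$. For every order function with $M\in C_p(L^2(E))$, and every $a\in\St(m)$,
$$\|a^w\|_{q(p)}\le C\|M\|_p\|a\|_m .$$
\end{enumerate}
\end{theo}

\begin{proof}
For the first part we may assume $p\le2k+1$, since $q(p)$ is constant beyond that value. Let $t=3^\nu$ with $\nu$ large. Choose $H$ uniformly at random among the $\F_3$-subspaces of ${\cal P}$ of dimension $\lfloor\nu p\rfloor$, so that $t^p/3\le\#H\le t^p$. A given non-zero polynomial lies in $H$ with probability $(\#H-1)/(t^{2k+1}-1)$. Hence some $H$ contains at least $t^{p-k}/C$ non-zero squares.

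Let $W_\nu,A_\nu$ be the corresponding matrices \eqref{cone}. By \eqref{eig},
$$\|W_\nu\|_p^p\le1+(2k)^p,\qquad\|A_\nu\|_q^q\ge C^{-1}3^{\nu(p-k-q/2)}.$$
Thus $W=\bigoplus\nu^{-1}W_\nu$ belongs to $C_p$, while $N_q(W)=\infty$ for every $q<2p-2k$. We conclude by Lemma \ref{realize} and Theorem \ref{iff}.

For the second part, let $W_{\alpha\beta}=\iint_{Q_\alpha\times Q_\beta}M$. This matrix is entrywise comparable to $M_\Gamma$. Its finite sections are compressions of the operator $M$, so their $C_p$ norms are at most $\|M\|_p$. We get $N_{q(p)}(W)\le\|M\|_p$ from Proposition \ref{ineq} if $8/3\le p\le3$, and from \eqref{even} with the exponent $2k+2$ if $p\ge2k+1$. Now use \eqref{transfer}.
\end{proof}

For $2<p<8/3$, and for $2k<p<2k+1$ with $k\ge2$, the above only places the optimal exponent between $q(p)$ and $2k+2$.

\section{Further generalizations}\label{ge}

We first consider the spaces $\St(m,B)$ of \cite[Section 7]{Sj2}. Here $B$ is a solid, translation invariant Banach space of functions on a lattice $\widehat\Gamma\subset E\times E^*$. By definition, $a\in\St(m,B)$ when $(\|\chi_\gamma^wa\|_{L^2}/m(\gamma))_{\gamma\in\widehat\Gamma}\in B$, where the $\chi_\gamma$ are translates of a Schwartz function and form a partition of unity. The choice $B=\ell^\infty$ gives $\St(m)$.

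For $0\ne u\in B$, define the order function
$$m_u(\rho)=m(\rho)\sum_{\gamma\in\widehat\Gamma}|u(\gamma)|\langle\rho-\gamma\rangle^{-4n-1}.$$
On $\widehat\Gamma$, the quotient $m_u/m$ is at least $|u|$. It is also the convolution of $|u|$ with a summable function, so it belongs to $B$. Consequently
$$\St(m,B)=\bigcup_{0\ne u\in B}\St(m_u),$$
and the preceding results apply to each space in the union.

\begin{theo}
Let $0<p\le\infty$, and let $M_u$ be the kernel \eqref{M} of $m_u$. Then $a^w\in C_p$ for every $a\in\St(m,B)$ if and only if $N_p((M_u)_\Gamma)<\infty$ for every $0\ne u\in B$. For $p<2$ this means that the integral in \eqref{formula} is finite for every $M_u$. For $p$ even or infinite it means that every $M_u$ belongs to $C_p(L^2(E))$.
\end{theo}

We end with the consequence of \eqref{cone} for Fourier series. Write $e(\theta)=e^{2\pi i\theta}$. As in \cite{GrRu}, let $B_p(N)$ be the smallest constant such that
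\begin{equation}\label{HL}
\Big\|\sum_{j\in\Lambda}c_je(j\theta)\Big\|_{L^p(0,1)}\le B_p(N)\Big\|\sum_{j\in\Lambda}e(j\theta)\Big\|_{L^p(0,1)}
\end{equation}
whenever $\Lambda\subset\{1,\dots,N\}$ and $|c_j|\le1$.

\begin{cor}
If $p\ge3$ is an odd integer, then $B_p(N)\asymp N^{1/(2p^2)}$.
\end{cor}

\begin{proof}
The upper bound is obtained as in \cite{GrRu} for $p=3$. Let $f$ and $f_0$ be the polynomials on the left and on the right in \eqref{HL}, and let $\eta=(p+1)/(2p)$. Since $p\pm1$ are even,
$$\|f\|_{L^p}\le\|f_0\|_{L^{p-1}}^{1-\eta}\|f_0\|_{L^{p+1}}^{\eta}.$$
Here $\|f_0\|_{L^{p-1}}\le\|f_0\|_{L^p}$, and $\|f_0\|_{L^{p+1}}\le CN^{1/(p(p+1))}\|f_0\|_{L^p}$ by Nikolskii's inequality. This gives $B_p(N)\le CN^{1/(2p^2)}$.

For the lower bound, write $p=2k+1$, let $N$ be large, and choose a prime $t$ with $N^{1/p}/2\le t\le N^{1/p}$. The Marcinkiewicz--Zygmund inequality \cite[Chapter X, Section 7]{Zy} states that for a trigonometric polynomial $h$ with frequencies in $\{0,\dots,t-1\}$,
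$$\frac1t\sum_{j=0}^{t-1}|h(\theta+j/t)|^p\asymp\int_0^1|h|^p,$$
with constants depending only on $p\in\,]1,\infty[$. If $\Phi$ is a trigonometric polynomial in $p$ variables with frequencies in $\{0,\dots,t-1\}^p$, it follows that
\begin{equation}\label{MZ}
\int_0^1|\Phi(\theta,t\theta,\dots,t^{2k}\theta)|^pd\theta\asymp\int_{[0,1]^p}|\Phi|^p\asymp t^{-p}\sum_{j\in\{0,\dots,t-1\}^p}|\Phi(j/t)|^p.
\end{equation}
Indeed, in the first integral the substitution $\theta\mapsto\theta+j/t$ moves only the first argument. Averaging over $j$ replaces that argument by an independent variable. We then take $t\theta$ as the new variable and repeat. The second equivalence is obtained one variable at a time.

Identify $\F_t$ with $\{0,\dots,t-1\}$ and take $\psi(z)=e(z/t)$. Let $\Phi_0$ and $\Phi_1$ have the frequencies $(c,cx,\dots,cx^{2k})\in\F_t^p$, $c\ne0$, with the coefficients $1$ and $\chi(c)$ respectively. After multiplication by $e(\theta)$, the two polynomials $\Phi_i(\theta,t\theta,\dots,t^{2k}\theta)$ form an admissible pair in \eqref{HL}.

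The values $\Phi_0(j/t)$ and $\Phi_1(j/t)$ are the eigenvalues of $t^2W$ and $t^2A$, for the matrices \eqref{cone} with $H={\cal P}$. By \eqref{MZ} and \eqref{eig},
$$B_p(N)\ge\frac{\|A\|_p}{C\|W\|_p}\ge\frac1{C'}\,t^{(k+1)/p-1/2}=\frac1{C'}\,t^{1/(2p)}.$$
Since $t\asymp N^{1/p}$, this is the required bound.
\end{proof}

\end{document}
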